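\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\dT}{d_{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Space barriers and the extremal density for subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dT(H)$ be the average degree needed to force a subdivision of a graph $H$. It is always $O(e(H))$, and Kim, Liu, Tang, Wang, Yang and Yang asked when it is $o(e(H))$. We show that this happens exactly when every dense graph of order linear in $e(H)$ contains almost all of $H$. This follows from the bounds $s(H)\le \dT(H)\le Cs(H)^{1/4}e(H)^{3/4}$, valid for every $H$, where $s(H)$ is the lower bound given by hosts that have too few vertices for a subdivision.

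We then make the criterion explicit. For graphs with small components we give a formula for $\dT(H)$, up to a constant factor and a constant in an exponent. We find how much separability is needed to guarantee a sublinear bound. We prove that bipartite Ramanujan graphs of every degree have $\dT(H)=\Theta(e(H))$, while some other bipartite spectral expanders have $\dT(H)=o(e(H))$. Both problems left open by Kim et al.\ have negative answers.
\end{abstract}

\section{Introduction}
A graph contains a \emph{subdivision} of $H$, or a $TH$, if the vertices of $H$ can be represented in it by distinct vertices and the edges of $H$ by internally disjoint paths. The \emph{extremal density} of $H$ is
\[
\dT(H)=\sup\{d(G): G\text{ contains no }TH\},
\]
where $d(G)$ is the average degree. Throughout, $H$ has $h\ge3$ vertices, $m$ edges and no isolated vertices.

Mader \cite{Ma67} showed that $\dT(H)$ is finite. Bollob\'as and Thomason \cite{BT98} and Koml\'os and Szemer\'edi \cite{KS} proved that $\dT(K_t)=\Theta(t^2)$, and the linkage theorem of \cite{BT96} gives $\dT(H)=O(m)$ for every $H$. At the other extreme, Haslegrave, Kim and Liu \cite{HKL} proved that $\dT(H)=(1+o(1))h$ for separable bipartite graphs of bounded degree. See \cite{Mo} for a recent survey.

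We call a sequence of graphs \emph{sublinear} if $\dT(H)=o(m)$ along it. Im, Kim, Kim and Liu \cite{IKKL} showed that dense graphs are never sublinear. Kim, Liu, Tang, Wang, Yang and Yang \cite{KLTWYY} extended this to graphs with $d(H)\ge128\log h$. In the other direction, they proved sublinearity when $d(H)\to\infty$ and the deletion of $o(m)$ edges leaves a bipartite graph with components of order $o(\log h)$. They raised the general question of which graphs are sublinear, and left two specific problems open. We state them for sequences.

\begin{problem}[{\cite[Problem 3]{KLTWYY}}]\label{p:sparse}
Suppose that $d(H)\to\infty$, that $\Delta(H)=o(\log h)$, and that $H$ can be made bipartite by deleting $o(m)$ edges. Must $\dT(H)=o(m)$?
\end{problem}

\begin{problem}[{\cite[Problem 4]{KLTWYY}}]\label{p:cube}
Are the hypercubes sublinear?
\end{problem}

\subsection{Space barriers}
Given an injection $\phi:V(H)\to V(G)$, an edge $uv$ of $H$ is \emph{missing} if $\phi(u)\phi(v)\notin E(G)$. In a subdivision whose branch vertices are given by $\phi$, each missing edge needs a further vertex of its own. This gives the simplest obstruction to a subdivision, the one used in \cite{IKKL,KLTWYY}.

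\begin{definition}
A graph $G$ is a \emph{space barrier} for $H$ if every injection $V(H)\to V(G)$ has more than $|G|-h$ missing edges. (This is vacuous if $|G|<h$.) Let $s(H)$ be the largest average degree of a space barrier for $H$.
\end{definition}

Our first result is that, for every $H$, the ratios $\dT(H)/m$ and $s(H)/m$ are polynomially related.

\begin{theorem}\label{t:main}
There is a constant $C$ such that every graph $H$ satisfies
\[
s(H)\le \dT(H)\le C\,s(H)^{1/4}m^{3/4}.
\]
\end{theorem}

This yields a characterisation of sublinearity in which subdivisions no longer appear.

\begin{corollary}\label{c:char}
A sequence of graphs is sublinear if and only if, for every $\eps>0$, all but finitely many of its terms $H$ have the following property. For every graph $G$ with $|G|\ge\eps m$ and $d(G)\ge\eps|G|$, some injection $V(H)\to V(G)$ has at most $\eps m$ missing edges.
\end{corollary}

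\subsection{Separable graphs}
Let $\beta(H)$ be the least number of edges whose deletion makes $H$ bipartite. For $a>0$ put
\[
\Phi_a(H)=\max\{e(F)\,h^{-a/d(F)}: F\subseteq H,\ e(F)>0\}.
\]
Complete graphs, complete bipartite graphs and random graphs give the following bounds.

\begin{proposition}\label{p:lower}
Every graph $H$ satisfies $s(H)\ge\max\{h-2,\ \lfloor\beta(H)/2\rfloor,\ 2^{-9}\Phi_8(H)\}$.
\end{proposition}

The third bound is the argument of \cite[Proposition 1.2]{KLTWYY} with the edge probability adapted to $H$. It already gives $\dT(Q_d)\ge2^{-17}e(Q_d)$, so the answer to Problem~\ref{p:cube} is negative. When $H$ has small components, these three bounds describe the extremal density.

\begin{theorem}\label{t:formula}
For every $\gamma\in(0,1)$ there are $c,C>0$ such that the following holds. Let $E_1\subseteq E(H)$ be such that $H-E_1$ is bipartite and each of its components meets at most $h^{1-\gamma}$ edges of $H$. Then
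$\dT(H)\le C(h+|E_1|+\Phi_c(H))$.
In particular, if each component of $H$ has at most $h^{1-\gamma}$ edges, then
\[
C^{-1}\bigl(h+\beta(H)+\Phi_8(H)\bigr)\le \dT(H)\le C\bigl(h+\beta(H)+\Phi_c(H)\bigr).
\]
\end{theorem}

If such a graph is bipartite and $\Delta$-regular, then $\Phi_a(H)=mh^{-a/\Delta}$, and there are two thresholds. We have $\dT(H)=\Theta(h)$ for $\Delta\le c\log h/\log\log h$, and $\dT(H)/h\to\infty$ for $\Delta\ge9\log h/\log\log h$. The order $m$ is reached when $\Delta$ has order $\log h$.

Much weaker separability suffices for a sublinear bound. The components may even have order linear in $h$, provided that they are smaller than $H$ by a factor exponential in the degeneracy. This dependence is best possible.

\begin{theorem}\label{t:sep}\leavevmode
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $c>0$ such that the following holds for all $D\ge1$. Suppose that $d(H)\ge1/c$, and that deleting at most $cm$ edges from $H$ leaves a bipartite $D$-degenerate graph with components of order at most $e^{-D/c}h$. Then $\dT(H)\le\eps m$.
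\item[(ii)] For every $K\ge1$ there is $\eps>0$ such that, for every large $D$, infinitely many bipartite $D$-regular graphs $H$ have components of order at most $e^{-KD}h$ and satisfy $\dT(H)\ge\eps m$.
\end{enumerate}
\end{theorem}

Call a sequence \emph{polynomially separable} if for every $\eta>0$ there is $\gamma>0$ such that all but finitely many terms can be cut into components of order at most $h^{1-\gamma}$ by deleting at most $\eta m$ edges.

\begin{corollary}\label{c:sep}
A polynomially separable sequence is sublinear if and only if $d(H)\to\infty$ and $H$ can be made bipartite and $o(\log h)$-degenerate by deleting $o(m)$ edges.
\end{corollary}

For example, Cartesian powers $F^{\Box r}$ with $r\to\infty$ are polynomially separable, as one sees by deleting all edges in $\lceil\eta r/2\rceil$ of the directions. If $F$ is $D$-degenerate, then $F^{\Box r}$ is $rD$-degenerate. So these powers are sublinear whenever $F$ is bipartite and $o(\log|F|)$-degenerate. The corresponding results of \cite{KLTWYY} need $F$ itself to be separable and $r=O(\log\log|F|)$.

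\subsection{Expanders}
For a regular bipartite graph $H$, let $\lambda(H)$ be the second largest singular value of its biadjacency matrix. The next theorem shows how much spectral expansion limits the saving over the linear bound.

\begin{theorem}\label{t:exp}
There are constants $c,C>0$ such that the following hold for $0<\rho\le1$.
\begin{enumerate}
\item[(i)] Every bipartite $\Delta$-regular graph $H$ with $\lambda(H)\le\rho\Delta$ satisfies
\[
\dT(H)\ge c\max\{\rho\,\Delta^{-C\rho},\ \Delta^{-C\sqrt\rho}\}\,m.
\]
\item[(ii)] If $\Delta\ge C$ is a square and $\rho\ge1/\log\Delta$, then infinitely many bipartite $\Delta$-regular graphs $H$ with $\lambda(H)\le\rho\Delta$ satisfy $\dT(H)\le C\Delta^{-c\rho}m$.
\end{enumerate}
\end{theorem}

There are infinitely many bipartite Ramanujan graphs of every degree $\Delta\ge3$ \cite{MSS}. By (i), they all satisfy $\dT(H)\ge\eps_0m$ for an absolute constant $\eps_0>0$. So the answer to Problem~\ref{p:sparse} is negative, however slowly the degree grows. On the other hand, (ii) gives sublinear sequences with $\lambda(H)=o(\Delta)$, so separability is not necessary for sublinearity.

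For fixed $\rho$ and large square $\Delta$, the theorem shows that the infimum of $\dT(H)/m$ is $\Delta^{-\Theta(\rho)}$. Two gaps remain in our results. We locate the value of $\rho$ at which sublinearity becomes possible only between the orders $1/\log^2\Delta$ and $1/\log\Delta$. We also do not know whether $\dT(H)=O(s(H))$ for all $H$.

\subsection{Related work}
For minors, Thomason and Wales \cite{ThW} proved a general upper bound in terms of $h$ and $d(H)$. It matches a lower bound for random sparse graphs due to Norin, Reed, Thomason and Wood \cite{NRTW}. Separable graphs were treated by Hendrey, Norin and Wood \cite{HNW}. Our results show a similar contrast between expanders and separable graphs for subdivisions.

Our proofs borrow several ideas. Routing paths through a highly connected minor goes back to \cite{BT96,Ma98}. Together with the density increment theorem of Norin, Postle and Song \cite{NPS}, it replaces the sublinear expanders of \cite{KLTWYY}. Lemma~\ref{l:drc} is a variant of two-sided dependent random choice \cite{AKS,KoS}. Theorem~\ref{t:sep}(ii) adapts a Ramsey construction of Graham, R\"odl and Ruci\'nski \cite{GRR}. Geometric hosts like those in Theorem~\ref{t:exp}(i) are familiar from \cite{BE,MSX}. Theorem~\ref{t:exp}(ii) uses the zig-zag product \cite{RVW} and the link between hypercontractivity and maximal correlation \cite{AG}.

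\medskip\noindent\textbf{Organization.}
Section~\ref{s:pre} collects tools and proves Proposition~\ref{p:lower}. Section~\ref{s:main} states four lemmas and deduces Theorems~\ref{t:main}, \ref{t:formula} and \ref{t:sep}(i), together with the corollaries. The lemmas are proved in Section~\ref{s:lem}. Section~\ref{s:bar} constructs the remaining space barriers, and Section~\ref{s:exp} constructs the sublinear expanders.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}
We write $|G|$ for the order of $G$ and $[n]$ for $\{1,\dots,n\}$. Logarithms are natural. For real $\kappa$, a graph is \emph{$\kappa$-connected} if its connectivity is at least $\kappa$. A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $D$.

The \emph{$D$-core} $H_D$ is the largest subgraph of $H$ with minimum degree at least $D$; it may be empty. Repeatedly removing vertices of degree less than $D$ shows that $H-E(H_D)$ is $D$-degenerate. In particular, $m\le e(H_D)+Dh$.

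A minor $J$ of $G$ always comes with disjoint connected \emph{branch sets} in $G$, one for each vertex of $J$. It is \emph{$r$-bounded} if these sets have size at most $r$.

\subsection{Tools}
\begin{lemma}[Mader \cite{Ma72}]\label{l:mader}
If $d(G)\ge4$, then $G$ has a $d(G)/4$-connected subgraph.
\end{lemma}

\begin{lemma}[Thomas and Wollan \cite{TW}]\label{l:tw}
In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths.
\end{lemma}

\begin{lemma}[Norin, Postle and Song {\cite[Section 2]{NPS}}]\label{l:nps}
Let $k\ge\ell\ge2$ be integers, let $0<\eps<1/(6k)$, and suppose that $a=e(G)/|G|\ge1/\eps$. Then $G$ contains one of the following:
\begin{enumerate}
\item[(i)] a subgraph with at most $3k^3a$ vertices and at least $\eps^2a^2/2$ edges;
\item[(ii)] an $(\ell+1)$-bounded minor $J$ with $e(J)/|J|\ge\frac\ell2(1-6k\eps)a$;
\item[(iii)] a $k$-bounded minor $J$ with $e(J)/|J|\ge\frac k{8\ell}(1-2k\eps)a$.
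\end{enumerate}
\end{lemma}

\begin{lemma}[see Fox and Sudakov {\cite[Section 7]{FS}}]\label{l:fs}
Let $D,t\ge2$ be integers. A graph with $N$ vertices and at least $2N^{2-1/(t^3D)}$ edges contains every bipartite $D$-degenerate graph of order at most $N^{1-1.8/t}$.
\end{lemma}

A space barrier has fewer than $m+h$ vertices, and $K_{h-1}$ is a space barrier. Since $3\le h\le2m$, we have
\begin{equation}\label{e:triv}
1\le h/3\le s(H)\le3m.
\end{equation}
We bound $s(H)$ from above through the following observation.

\begin{lemma}\label{l:test}
Let $0<\eps\le1$ and $h\le\eps m/2$. Suppose that for every graph $G$ with $|G|\ge\eps m$ and $d(G)\ge\eps|G|/2$, some injection $V(H)\to V(G)$ has at most $\eps m/2$ missing edges. Then $s(H)\le\eps m$.
\end{lemma}

\begin{proof}
A space barrier $G$ with $d(G)>\eps m$ would have $\eps m<|G|<2m$, and so $d(G)\ge\eps|G|/2$. Some injection would then have at most $\eps m/2\le|G|-h$ missing edges, a contradiction.
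\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}
The first bound comes from $K_{h-1}$. An injection into a bipartite graph has at least $\beta(H)$ missing edges, so $K_{b,b}$ is a space barrier whenever $2b\le\beta(H)$. This gives the second bound.

For the third, let $F\subseteq H$ have $q$ edges and average degree $D$. By \eqref{e:triv} we may assume that $q\ge2^9$. Let $G$ be the binomial random graph on $n=\lfloor q/2\rfloor\le h^2$ vertices with edge probability $p=h^{-8/D}/64$. There are at most $n^{|F|}\le h^{4q/D}$ injections $V(F)\to V(G)$. The probability that one of them sends at least $q/2$ edges of $F$ to edges of $G$ is at most
\[
h^{4q/D}\,2^q\,p^{q/2}=4^{-q}.
\]
Also $e(G)\ge\lfloor p\binom n2\rfloor$ with probability at least $1/2$. So there is a space barrier of average degree at least $pq/2-3$. Hence $4s(H)\ge s(H)+3\ge2^{-7}qh^{-8/D}$. \qed

\section{Main lemmas and overviews}\label{s:main}
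We contract small connected sets of the host for as long as this raises the average degree. The process ends with a minor that is either connected enough to route every edge of $H$, or has constant edge density.

\begin{lemma}\label{l:minor}
There is $C_1\ge1$ such that the following holds whenever $d(G)\ge d\ge C_1$ and $x\ge1$. For some $1\le r\le C_1x^{4/3}$ and $\kappa\ge r^{3/4}d/C_1$, the graph $G$ has a $\kappa$-connected $r$-bounded minor $J$ such that
\[
\text{(a) }\ \kappa\ge14xd\qquad\text{or}\qquad\text{(b) }\ |J|\le C_1\kappa.
\]
In particular, $\kappa/r\ge d/(C_1^2x^{1/3})$.
\end{lemma}

In case (b) we embed most of $H$ as a subgraph and route only the remaining edges. The next two lemmas do the routing.

\begin{lemma}\label{l:link}
Let $J$ be a $\kappa$-connected minor of $G$. Let $\phi:V(H)\to V(G)$ be an injection whose missing edges lie in $E_0\subseteq E(H)$, where $\kappa\ge h+10|E_0|$. Suppose that each pair $(u,e)$ with $u\in e\in E_0$ has a \emph{port}, that is, a branch set containing a neighbour of $\phi(u)$. If the ports are distinct and avoid the image of $\phi$, then $G$ contains a $TH$.
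\end{lemma}

\begin{lemma}\label{l:greedy}
Let $J$ be a $\kappa$-connected $r$-bounded minor of $G$, and let $E_0\subseteq E(H)$ satisfy $\kappa\ge2h+10|E_0|$. Suppose that each component $F$ of $H-E_0$ has the following properties:
\begin{enumerate}
\item[(1)] $|F|+\sum_{u\in V(F)}d_H(u)\le\kappa/(4r)$;
\item[(2)] $F$ is contained in every graph of order at most $r|J|$ and minimum degree at least $\kappa/(4r)$.
\end{enumerate}
Then $G$ contains a $TH$. In particular, this is so if $\kappa\ge14m$ and $\Delta(H)+1\le\kappa/(4r)$.
\end{lemma}

The last lemma embeds almost all of a sparse bipartite graph in a dense graph.

\begin{lemma}\label{l:drc}
Let $p,\eta\in(0,1)$ and let $t$ be a positive integer. Let $G$ have $n$ vertices and $d(G)\ge pn$. Let $F$ be a bipartite graph with $|F|\le(\eta/10)^3p^{3t}n$ in which every edge has an end of degree at most $t$. Then some injection $V(F)\to V(G)$ has at most $\eta\,e(F)$ missing edges.
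\end{lemma}

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:char}}
\begin{proof}[Proof of Theorem~\ref{t:main}]
A space barrier contains no $TH$, which gives the lower bound. For the upper bound, write $s=s(H)$ and put
\[
x=(3m/s)^{1/4}\ge1,\qquad d=10^3C_1^5\,s\,x^3.
\]
Then $xd\ge m$ and $d=O(s^{1/4}m^{3/4})$. Let $d(G)\ge d$, and take $J,r,\kappa$ from Lemma~\ref{l:minor}. We have
\[
\kappa':=\kappa/(4r)\ge250\,C_1^3\,s\,x^{8/3}\ge h.
\]
In case (a), Lemma~\ref{l:greedy} gives a $TH$.

Suppose that (b) holds. The branch sets of $J$ together induce a graph with at most $r|J|$ vertices and at least $\kappa|J|/2$ edges. By Lemma~\ref{l:mader}, it has a $\kappa'$-connected subgraph $G'$. The order $n$ of $G'$ satisfies
\[
n\le C_1r\kappa=4C_1r^2\kappa'\le4C_1^3x^{8/3}\kappa',
\]
so $\kappa'^2/n>40s$. Put $k=\lfloor\kappa'/20\rfloor$. A random set of $k$ vertices of $G'$ induces a graph of expected average degree at least $\kappa'(k-1)/n\ge\kappa'^2/(40n)>s$. Hence some $k$-vertex subgraph of $G'$ is not a space barrier. It follows that $h\le k$ and that some injection $V(H)\to V(G')$ has at most $k$ missing edges.

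Regard $G'$ as a $1$-bounded minor of $G$. Its minimum degree is at least $\kappa'\ge h+10k$, so ports for the missing edges can be chosen greedily. Lemma~\ref{l:link} now gives a $TH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
By Theorem~\ref{t:main}, sublinearity is equivalent to $s(H)=o(m)$. Suppose that $s(H)=o(m)$, so that $m\to\infty$, and let $G$ be as in the statement. By averaging, $G$ has a subgraph on $\lceil\eps m\rceil$ vertices with average degree at least $\eps(\eps m-1)$. This eventually exceeds $s(H)$. Then some injection has at most $\lceil\eps m\rceil-h\le\eps m$ missing edges.

Conversely, applying the stated property to complete graphs gives $h=o(m)$. Lemma~\ref{l:test} then gives $s(H)=o(m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:formula}}
The lower bound follows from Proposition~\ref{p:lower}. For the upper bound we match a core of $H$ to the size $r$ of the branch sets. A larger $r$ means that we embed in a sparser graph, but also that $J$ can route more edges.

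Let $t=\lceil4/\gamma\rceil$. Choose $c\in(0,1)$ so that $(2r)^{1/(8ct^3)}\ge16C_1r^2$ for all $r\ge1$. Since $\dT(H)=O(m)$, we may assume that $h$ is large in terms of $\gamma$. Put
\[
\Phi=\Phi_c(H),\qquad d=15C_1(h+|E_1|+\Phi),\qquad x=\log h.
\]
For every $D\ge1$ we have $e(H_D)\le\Phi h^{c/D}$. Taking $D=\lceil\log h\rceil$ gives $m\le3\Phi+2h\log h\le xd$.

Let $d(G)\ge d$, and take $J,r,\kappa$ from Lemma~\ref{l:minor}. Then
\begin{equation}\label{e:room}
\kappa/(4r)\ge h^{1-\gamma/2}\ge4h^{1-\gamma}.
\end{equation}
As $\Delta(H)\le h^{1-\gamma}$, Lemma~\ref{l:greedy} settles case (a).

In case (b), set $D=\lceil2c\log h/\log(2r)\rceil$ and $E_0=E_1\cup E(H_D)$. Then $e(H_D)\le\sqrt{2r}\,\Phi$, so
\[
2h+10|E_0|\le15\sqrt r\,(h+|E_1|+\Phi)\le\kappa.
\]
Let $F$ be a component of $H-E_0$. It is bipartite and $D$-degenerate, and $|F|\le\sum_{u\in V(F)}d_H(u)\le2h^{1-\gamma}$. So condition (1) of Lemma~\ref{l:greedy} follows from \eqref{e:room}.

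For condition (2), consider a graph of order $N\le r|J|\le C_1r\kappa$ and minimum degree at least $\kappa/(4r)$. It has at least $N^2/(8C_1r^2)$ edges, and $N\ge h^{1-\gamma/2}\ge\sqrt h$. Since $r\le C_1(\log h)^{4/3}$ and $h$ is large, we have $2\le D\le4c\log h/\log(2r)$. Therefore
\[
N^{1/(t^3D)}\ge(2r)^{1/(8ct^3)}\ge16C_1r^2
\qquad\text{and}\qquad
N^{1-1.8/t}\ge h^{(1-\gamma/2)^2}\ge|F|.
\]
By Lemma~\ref{l:fs} the graph contains $F$. Lemma~\ref{l:greedy} now gives a $TH$. \qed

\subsection{Proofs of Theorem~\ref{t:sep}(i) and Corollary~\ref{c:sep}}
\begin{proof}[Proof of Theorem~\ref{t:sep}(i)]
By Theorem~\ref{t:main}, it suffices to prove the statement for $\eps\le1$ with $s(H)$ in place of $\dT(H)$. Take $c\le\eps^2/100$ sufficiently small. Then $h\le2cm\le\eps^2m/50$. We verify the hypothesis of Lemma~\ref{l:test}, so let $G$ have $n\ge\eps m$ vertices and $d(G)\ge\eps n/2$.

First delete the given set of at most $cm$ edges. Put $t=\lceil16D/\eps\rceil$. At most $2m/t$ vertices now have degree greater than $t$, and they span at most $2Dm/t\le\eps m/8$ edges. Delete these edges too.

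Place the components of the resulting graph one at a time. At each stage at most $h\le\eps n/50$ vertices of $G$ are occupied. So the unoccupied vertices induce a graph of order $n'\ge h$ and average degree at least $\eps n'/4$. As $t\le17D/\eps$ and $c$ is small, the next component $F$ satisfies
\[
|F|\le e^{-D/c}n'\le(\eps/80)^3(\eps/4)^{3t}n'.
\]
Lemma~\ref{l:drc} places it with at most $\eps e(F)/8$ missing edges. In total, at most $(c+\eps/8+\eps/8)m\le\eps m/2$ edges of $H$ are missing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sep}]
Sufficiency follows from Theorem~\ref{t:sep}(i), since eventually $h^{1-\gamma}\le e^{-D/c}h$ when $D=o(\log h)$. Conversely, suppose that $s(H)=o(m)$. Proposition~\ref{p:lower} gives $h=o(m)$ and $\beta(H)=o(m)$. For fixed $\eta>0$ it also shows that the $(\eta\log h)$-core has at most $2^9e^{8/\eta}s(H)=o(m)$ edges. Delete these edges and let $\eta$ tend to zero slowly.
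\end{proof}

\section{Proofs of the main lemmas}\label{s:lem}
\subsection{Finding a bounded minor}
\begin{proof}[Proof of Lemma~\ref{l:minor}]
Apply Lemma~\ref{l:nps} with $\ell=2^9$, $k=2^{52}$ and $\eps=1/(12k)$. Note that $\ell/4\ge(\ell+1)^{3/4}$ and $k/(16\ell)=k^{3/4}$. So there is a constant $C_0$ such that every graph of average degree $a\ge C_0$ has either
\begin{enumerate}
\item[(A)] a subgraph with at most $C_0a$ vertices and at least $a^2/C_0$ edges, or
\item[(B)] a $b$-bounded minor of average degree at least $b^{3/4}a$, for some $2\le b\le C_0$.
\end{enumerate}
Start with $G$ and repeatedly pass to the minor in (B). At every stage we have an $r$-bounded minor of $G$ of average degree $a\ge r^{3/4}d$, where $r$ is the product of the values of $b$ so far. Stop as soon as $a\ge56xd$ or (A) holds. At that point $r\le C_0(56x)^{4/3}$.

If $a\ge56xd$, then Lemma~\ref{l:mader} gives (a) with $\kappa=a/4$. Otherwise apply Lemma~\ref{l:mader} to the subgraph in (A). This gives a $\kappa$-connected graph $J$ with $\kappa=a/(2C_0^2)$ and $|J|\le2C_0^3\kappa$. The lemma follows for large $C_1$.
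\end{proof}

\subsection{Routing the missing edges}
\begin{proof}[Proof of Lemma~\ref{l:link}]
Delete from $J$ the at most $h$ vertices whose branch sets meet the image of $\phi$. What remains is $10|E_0|$-connected. By Lemma~\ref{l:tw}, it has disjoint paths joining the two ports of each edge in $E_0$. The branch sets along the path for $uv$ form a connected set containing neighbours of $\phi(u)$ and $\phi(v)$. So they contain the interior of a path from $\phi(u)$ to $\phi(v)$. These paths and the images of the edges outside $E_0$ form a $TH$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:greedy}]
We embed the components of $H-E_0$ in turn, choosing ports as we go. Call a branch set \emph{used} if it is a port or contains an image. At any time at most $h+2|E_0|\le\kappa/2$ branch sets are used. So the unused ones induce a subgraph $J'$ of $J$ with minimum degree at least $\kappa/2$.

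Let $F$ be the next component. For each edge of $J'$, select one edge of $G$ between the two branch sets. The selected edges form a graph of order at most $r|J'|$ and average degree at least $\kappa/(2r)$. It has a subgraph $G'$ of minimum degree at least $\kappa/(4r)$. By (2), we can embed $F$ in $G'$. The neighbours in $G'$ of any vertex lie in distinct branch sets of $J'$. So by (1), we can greedily choose unused ports for all pairs $(u,e)$ with $u\in V(F)$ and $u\in e\in E_0$.

When all components are embedded, apply Lemma~\ref{l:link}. The final assertion is the case $E_0=E(H)$.
\end{proof}

\subsection{Embedding almost all edges}
\begin{proof}[Proof of Lemma~\ref{l:drc}]
Put $\xi=\eta/6$ and $\theta=\xi p^{2t}/2$. Call a tuple of vertices \emph{bad} if it has fewer than $\theta n$ common neighbours. Let $U$ be the neighbourhood of a random vertex, and let $Z$ count the bad tuples in $U^{2t}$. Then $\E|U|^{2t}\ge(pn)^{2t}$ and $\E Z\le\theta n^{2t}$. So we may fix $U$ with $|U|^{2t}-Z/\xi\ge(pn)^{2t}/2$. It follows that $|U|\ge pn/2$, and that a uniformly random tuple of length at most $2t$ from $U$ is bad with probability at most $\xi$.

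Let $A,B$ be the parts of $F$, and let $B_1$ be the set of vertices in $B$ of degree greater than $t$. Each vertex of $A$ has at most $t$ neighbours in $B_1$. We define a random partial map $\phi$ in three stages. Within a stage, choices are uniform and independent.
\begin{enumerate}
\item Choose $T\in U^t$, and choose $\phi(b)\in U$ for each $b\in B_1$.
\item For $a\in A$, let $S_a$ be the common neighbourhood of $T$ and $\phi(N_F(a)\cap B_1)$. Discard $a$ if $|S_a|<\theta n$. Otherwise choose $\phi(a)\in S_a$.
\item For $b\in B\setminus B_1$, let $S_b$ be the set of vertices of $U$ adjacent to the images of all undiscarded neighbours of $b$. Discard $b$ if $|S_b|<\xi\theta|U|$. Otherwise choose $\phi(b)\in S_b$.
\end{enumerate}
A vertex of $A$ is discarded with probability at most $\xi$.

Call a tuple \emph{thin} if it has fewer than $\xi\theta|U|$ common neighbours in $U$. The expected number of thin $j$-tuples in the common neighbourhood of $T$ is at most $(\xi\theta)^tn^j$. Fix $b\in B\setminus B_1$. Stage 1 determines the set of its undiscarded neighbours, of size $j\le t$, say. Given Stage 1, their images lie in the common neighbourhood of $T$, and equal any given $j$-tuple with probability at most $(\theta n)^{-j}$. So $b$ is discarded with probability at most
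\[
\sum_{j=1}^t(\xi\theta)^t\theta^{-j}\le2\xi.
\]

Each image is chosen from a set of size at least $\xi\theta pn/2$. So a given vertex shares its image with another one with probability at most $2|F|/(\xi\theta pn)\le\xi$. Discard all such vertices too. On the surviving vertices, $\phi$ is injective and preserves edges. Each edge loses an end with probability at most $6\xi=\eta$. Fix an outcome in which at most $\eta e(F)$ edges lose an end, and extend $\phi$ arbitrarily from the surviving vertices to an injection.
\end{proof}

\section{Proofs of Theorems~\ref{t:sep}(ii) and \ref{t:exp}(i)}\label{s:bar}
Both barriers consist of many equal classes of vertices that behave alike. An injection must spread $H$ over many classes, and expansion then forces many edges to be missing.

\subsection{Blow-ups of random graphs}
\begin{proof}[Proof of Theorem~\ref{t:sep}(ii)]
Put $p=e^{-68K}/32$, $k=\lceil e^{KD}\rceil$ and $r=k^4$. By the theorem of F\"uredi and Koml\'os \cite{FK} on random matrices, for large $D$ there is a graph $R$ on $[r]$ whose adjacency matrix $M$ satisfies $\|M-p\mathbf1\mathbf1^{\mathsf T}\|\le3\sqrt r$. Let $N$ be a large multiple of $4r$. Let $F$ be the union of $D$ independent random perfect matchings between sets $A$ and $B$ of size $N$.

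Fix a map $\psi:A\cup B\to[r]$ with fibres of size at most $kDN/r$. Call a pair in $A\times B$ \emph{good} if $\psi$ sends it to an edge of $R$. The distributions $\mu,\nu$ of $\psi$ on $A$ and on $B$ satisfy $\|\mu\|_2^2,\|\nu\|_2^2\le kD/r$. So the proportion of good pairs is
\[
\mu^{\mathsf T}M\nu\le p+3D/k\le2p.
\]
Let $g(a)$ count the good pairs containing $a$. Given $S\subseteq A$ of size $N/2$, expose the partners of $S$ in a random matching one by one. All these pairs are good with probability at most $\prod_{a\in S}2g(a)/N\le(8p)^{N/2}$, by the AM--GM inequality. So a matching has at least $N/2$ good edges with probability at most $(32p)^{N/2}=e^{-34KN}$.

If at least three quarters of the edges of $F$ are good, then at least $D/2$ of the matchings have at least $N/2$ good edges. This has probability at most $2^De^{-17KDN}$, and there are at most $r^{2N}\le e^{16KDN}$ maps $\psi$. Moreover, $F$ is simple with probability tending to $e^{-D(D-1)/2}$ as $N\to\infty$ \cite{EK}. Hence we can fix a simple $F$ in which, for every such $\psi$, more than a quarter of the edges are not good.

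Let $H$ consist of $k$ disjoint copies of $F$, so that $m=kDN$. Let $G$ be the blow-up of $R$ with classes of size $m/(4r)$. Every injection $V(H)\to V(G)$ has more than $m/4=|G|$ missing edges. So $G$ is a space barrier, and $d(G)\ge(p-3/\sqrt r)m/4\ge pm/8$.
\end{proof}

\subsection{Geometric barriers}
We use two standard facts about a uniformly random $x\in\{-1,1\}^k$. First, there are absolute constants $c_2,C_2>0$ such that
\begin{equation}\label{e:tail}
\mathbb P[x_1+\dots+x_k\ge\tau k]\ge c_2e^{-C_2\tau^2k}\qquad\text{for }0\le\tau\le1.
\end{equation}
Second, a multilinear polynomial $\psi$ of degree $j$ satisfies $\|\psi\|_q\le(q-1)^{j/2}\|\psi\|_2$ for $q\ge2$. This is the hypercontractive inequality; see \cite[Chapter 9]{OD}.

\begin{proof}[Proof of Theorem~\ref{t:exp}(i)]
Put $L=\log\Delta$, $\eta_1=\rho$ and $\eta_2=1/2$. We show that, for $j\in\{1,2\}$,
\begin{equation}\label{e:goal}
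s(H)\ge c\,\eta_j\,\Delta^{-C\rho^{1/j}}m.
\end{equation}
By \eqref{e:triv}, $s(H)\ge2m/(3\Delta)$, so we may assume that $\Delta$ is large and $\rho\le1/36$. The case $\rho=L^{-2}$, $j=2$ gives $s(H)=\Omega(m)$, which covers all smaller $\rho$. So we also assume that $\rho\ge L^{-2}$.

Let $k=\lceil L\rho^{-1/j}\rceil\le2L^3$. If $2^k>\eta_jm$, then $\log h\le\Delta$, and Proposition~\ref{p:lower} gives $s(H)=\Omega(m)$. Otherwise choose a multiple $n$ of $2^k$ with $\eta_jm/2\le n\le\eta_jm$. Take $n$ vertices and label them by vectors in $\{-1,1\}^k$, using all labels equally often. Write $Z(x,y)=\langle x,y\rangle/k$ and $\tau=(36\rho)^{1/j}$. Form $G$ by joining two distinct vertices if their labels satisfy $Z(x,y)\ge\tau$. Since $\tau^2k=O(\rho^{1/j}L)$, inequality \eqref{e:tail} gives
\[
d(G)+1\ge c_2\Delta^{-C\rho^{1/j}}n.
\]
As $s(H)\ge1$, to prove \eqref{e:goal} it suffices to show that $G$ is a space barrier.

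Fix an injection $V(H)\to V(G)$, and let $x_u$ be the label of the image of $u$. Let $X$ and $Y$ be the labels of independent uniformly random vertices from the two parts of $H$. Each part has $m/\Delta$ vertices and $n\le m$. So $X$ and $Y$ take each value with probability at most $\Delta2^{-k}$.

For $I\subseteq[k]$ write $x^I=\prod_{i\in I}x_i$. Let $\psi(x)=\sum_{|I|=j}\E[X^I]\,x^I$ and $W=\sum_{|I|=j}\E[X^I]^2=\|\psi\|_2^2$. Then
\[
W=\E\psi(X)\le\Delta^{1/L}\|\psi\|_L\le eL^{j/2}\sqrt W,
\]
so $W\le e^2L^j$. The same bound holds for $Y$. By the Cauchy--Schwarz inequality,
\[
\E Z(X,Y)\le\frac{e^2L}k\le8\rho\quad(j=1),\qquad
\E Z(X,Y)^2\le\frac1k+\frac{2e^2L^2}{k^2}\le16\rho\quad(j=2).
\]
Now $Z(x,y)^j$ is the inner product of the unit vectors $(x/\sqrt k)^{\otimes j}$ and $(y/\sqrt k)^{\otimes j}$. Apply the bound $\lambda(H)\le\rho\Delta$ to each coordinate, and sum using Cauchy--Schwarz. This gives
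\[
\frac1m\sum_{uv\in E(H)}Z(x_u,x_v)^j\le\E Z(X,Y)^j+\rho\le17\rho.
\]
Suppose that exactly $\eta m$ edges are missing. If $j=1$, the left side is at least $36\rho-2\eta$, so $\eta>\rho$. If $j=2$, it is at least $36\rho(1-\eta)$, so $\eta>1/2$. In both cases more than $n$ edges are missing, as required.
\end{proof}

\section{Proof of Theorem~\ref{t:exp}(ii)}\label{s:exp}
We build an expander that has a well-spread homomorphism to every dense graph of bounded order. The regularity lemma then lets us embed almost all of it in any dense host of order $\eps m$.

\subsection{Weakly correlated random edges}
Let $X,Y$ be random variables with finite ranges. Their \emph{maximal correlation} is the maximum of $\E[f(X)g(Y)]$ over all $f(X),g(Y)$ with mean zero and variance at most one. It is the second singular value of the matrix with entries $\mathbb P[X=x,Y=y]/\sqrt{\mathbb P[X=x]\mathbb P[Y=y]}$, whose largest singular value is $1$. Hence it varies continuously among distributions with a fixed support. For independent pairs $(X_i,Y_i)$, the matrix of $((X_i)_i,(Y_i)_i)$ is a Kronecker product. So its maximal correlation is the largest of those of the pairs \cite{Wi}.

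\begin{lemma}\label{l:flat}
Let $0<\sigma,p\le1$, and let $R$ be a graph on $[r]$ with $2e(R)\ge pr^2$. There is a random ordered edge $(X,Y)$ of $R$ with maximal correlation at most $\sigma$, such that $X$ and $Y$ take each value with probability at most $p^{-2/\sigma}/r$.
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix and let $q=1+\sigma$. Norms refer to the uniform probability measure on $[r]$. Choose $f,g\ge0$ with $\|f\|_q=\|g\|_q=1$ to maximise $\Lambda=r^{-2}\sum_{i,j}M_{ij}f_ig_j$. Constant functions show that $\Lambda\ge p$. By the equality case of H\"older's inequality,
\[
\Lambda f_i^\sigma=\frac1r\sum_jM_{ij}g_j\le\|g\|_1\le1.
\]
So $f_i\le p^{-1/\sigma}$, and the same holds for $g$. Let $(X,Y)=(i,j)$ with probability $M_{ij}f_ig_j/(\Lambda r^2)$. The marginal probabilities are $f_i^q/r$ and $g_j^q/r$, which are at most $p^{-2/\sigma}/r$.

Let $u(X)$ and $v(Y)$ have mean zero and variance one. Comparing $(f,g)$ with $(f(1+tu),g(1+tv))$ for small $t$ gives
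\[
1+t^2\,\E[u(X)v(Y)]\le\bigl(\E(1+tu(X))^q\bigr)^{1/q}\bigl(\E(1+tv(Y))^q\bigr)^{1/q}=1+\sigma t^2+O(|t|^3).
\]
Hence $\E[u(X)v(Y)]\le\sigma$.
\end{proof}

\subsection{Constructing the expander}
Write $\Delta=D^2$, and put
\[
\sigma=\rho/4,\qquad p=\Delta^{-\rho/16},\qquad\eps=4p\ge4\Delta^{-1/16}.
\]
Thus $p^{-2/\sigma}=\sqrt\Delta$. Choose $\gamma>0$ sufficiently small in terms of $\Delta$.

Recall that a pair $(U,V)$ of vertex sets is \emph{$\gamma$-regular} if the edge density between any subsets of sizes at least $\gamma|U|$ and $\gamma|V|$ is within $\gamma$ of the density of the pair. Szemer\'edi's regularity lemma \cite{Sz} gives $r_0$ with the following property. Every large graph has disjoint sets $V_1,\dots,V_r$ of equal size, with $1/\gamma\le r\le r_0$, that cover all but a $\gamma$-fraction of its vertices, and such that at most $\gamma r^2$ pairs $(V_i,V_j)$ are not $\gamma$-regular.

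Let $\mathcal R$ be the finite set of all graphs $R$ on $[r]$ with $r\le r_0$ and $2e(R)\ge pr^2$. Take independent random edges $(X_R,Y_R)$ from Lemma~\ref{l:flat}, and let $X=(X_R)_{R\in\mathcal R}$ and $Y=(Y_R)_{R\in\mathcal R}$. Perturb the distribution of $(X,Y)$ to a rational one with the same support. We can do this so that the maximal correlation is at most $2\sigma$, and each $X_R$ and $Y_R$ takes each value with probability at most $2\sqrt\Delta/|R|$.

Realise $X$ and $Y$ as functions on a finite set $\Omega$ with the uniform measure. Call the nonempty fibres of $(X,Y)$ \emph{cells}. We may make all cells of even size and as large as we wish.

By Friedman's theorem \cite{Fr}, every sufficiently large set of even size carries a $D$-regular graph whose nontrivial eigenvalues have absolute value at most $3\sqrt D$. Put such a graph on each fibre of $X$, and let $P$ be the adjacency matrix of their union. Define $Q$ in the same way from the fibres of $Y$.

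An entry of $PQ$ exceeds $1$ only if two points have a common neighbour in $P$ and also a common neighbour in $Q$. Such points lie in one cell. On each cell, the two relations of having a common neighbour define graphs of maximum degree at most $D^2$. By the Sauer--Spencer theorem \cite{SS}, two such graphs on more than $2D^4$ vertices can be placed edge-disjointly. So after relabelling the vertices of $Q$ within each cell, all entries of $PQ$ are $0$ or $1$.

Let $H$ be the bipartite graph with biadjacency matrix $PQ$. Its parts $A$ and $B$ are copies of $\Omega$. It is $\Delta$-regular, and $h=2|\Omega|$ is as large as we wish. Let $\Pi_X$ and $\Pi_Y$ be the operators that average over the fibres of $X$ and of $Y$. Then $\|P/D-\Pi_X\|$ and $\|Q/D-\Pi_Y\|$ are at most $3/\sqrt D$. On functions of mean zero, $\Pi_X\Pi_Y$ has norm at most $2\sigma$. As $\rho\ge1/\log\Delta$ and $\Delta$ is large,
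\[
\lambda(H)/\Delta\le2\sigma+6/\sqrt D\le\rho.
\]

If $ab$ is an edge of $H$, then $(X(a),Y(b))=(X(\omega),Y(\omega))$ for some $\omega\in\Omega$. Using $X_R$ on $A$ and $Y_R$ on $B$, we conclude that
\begin{equation}\label{e:hom}
\text{$H$ has a homomorphism to each $R\in\mathcal R$ with fibres of size at most $2\sqrt\Delta\,h/|R|$.}
\end{equation}

\subsection{Putting things together}
We show that $s(H)\le3\eps m$ when $h$ is large. Theorem~\ref{t:main} then gives $\dT(H)=O(\Delta^{-\rho/64}m)$, which completes the proof. By \eqref{e:triv} we may assume that $\eps\le1$. Since $h=2m/\Delta\le\eps m/2$, we can use Lemma~\ref{l:test}.

Let $G$ have $n\ge\eps m$ vertices and $d(G)\ge\eps n/2$. Take $V_1,\dots,V_r$ from the regularity lemma, each of size $n_0\ge n/(2r)$. Let $R$ be the graph on $[r]$ whose edges are the $\gamma$-regular pairs of density at least $\eps/8$. Counting the edges of $G$ gives
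\[
\eps n^2/2\le2e(R)(n/r)^2+(\eps/8+5\gamma)n^2,
\]
so $R\in\mathcal R$. Let $\psi:H\to R$ be the homomorphism from \eqref{e:hom}.

For each $a\in A$, choose $\phi(a)\in V_{\psi(a)}$ uniformly and independently. Let $b\in B$ have neighbours $a_1,\dots,a_\Delta$, and let $q_i\ge\eps/8$ be the density of $(V_{\psi(a_i)},V_{\psi(b)})$. Let $U_b$ be the set of vertices in $V_{\psi(b)}$ that have at most $(q_i+\gamma)n_0$ neighbours in $V_{\psi(a_i)}$ for every $i$. By regularity, $|U_b|\ge(1-\Delta\gamma)n_0$. Let $S_b$ be the common neighbourhood of $\phi(a_1),\dots,\phi(a_\Delta)$ in $U_b$. Expose these images one at a time and apply regularity at each step. With probability at least $1-\Delta\gamma$ we obtain
\[
|S_b|\ge n_b:=(1-\Delta\gamma)\,n_0\prod_{i=1}^\Delta(q_i-\gamma)\ge\gamma n_0.
\]
If $|S_b|<n_b$, discard $b$. Otherwise choose $\phi(b)\in S_b$ uniformly, independently for different $b$.

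Each $v\in U_b$ equals $\phi(b)$ with probability at most $\prod_i(q_i+\gamma)/n_b\le2/n_0$. So every vertex of $H$ takes each image with probability at most $2/n_0$. Two vertices at distance at least $3$ in $H$ have independent outcomes. Any two vertices share an image with probability at most $1/(\gamma n_0)$. By \eqref{e:hom} and $n\ge\eps\Delta h/2$, a given vertex shares its image with another one with probability at most
\[
\frac{2\sqrt\Delta\,h}r\cdot\frac2{n_0}+\frac{\Delta^2}{\gamma n_0}\le\frac{16}{\eps\sqrt\Delta}+\frac{\Delta^2}{\gamma n_0}\le\frac\eps8.
\]
Here we used that $\eps^2\sqrt\Delta\ge16\Delta^{3/8}$ and that $n_0\to\infty$ with $h$.

Discard all vertices that share an image. Each vertex is now discarded with probability at most $\Delta\gamma+\eps/8\le\eps/4$. So in some outcome at most $\eps m/2$ edges lose an end. On the surviving vertices, $\phi$ is injective and preserves edges. Extending it to an injection verifies the hypothesis of Lemma~\ref{l:test}, and so $s(H)\le\eps m$. \qed

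\end{document}
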